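\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sll}{s\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ep}{\varepsilon}
\renewcommand{\hat}{\widehat}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}{-3.5ex}{2.3ex}%
  {\normalfont\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}{3ex}{-1em}%
  {\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
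\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\bf On exceptional pairs for $\sll_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of the Kac--Wakimoto
classification of exceptional pairs $(k,f)$, where $f$ is a nilpotent element
of $\sll_n$ and $k\in\CC$. The proof reduces it to deciding when subsets of
given sizes in a finite set are forced to be nested.

\section{Introduction}

The characters of a rational vertex algebra have to converge. For the
$W$-algebra attached to a simple Lie algebra $\fg$, a nilpotent element $f$ and
a level $k$, the natural candidates for these characters come from admissible
$\hat\fg$-modules by quantum Hamiltonian reduction \cite{FKW}, \cite{KRW}. They
depend on an auxiliary variable $z$ and may have a pole at $z=0$. Kac and
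Wakimoto \cite{KW4} call the pair $(k,f)$ exceptional if these candidates are
not all zero, and the top coefficient of each non-zero one has a finite
non-zero limit as $z\to0$.

Their main result (Theorems 3.1 and 3.2 of \cite{KW4}) lists the exceptional
pairs for $\fg=\sll_n$. For $1\le m\le n$ let $f_m$ be a nilpotent element with
Jordan blocks $m,\dots,m,r$, where $0\le r<m$. Then $(k,f)$ is exceptional iff
\begin{equation}\label{eq:level}
 k=-n+\frac pu,\quad\text{where } p,u\in\NN,\ (p,u)=1,\ p\ge n,
\end{equation}
and $f$ is conjugate to $f_{\min(u,n)}$.

The proof in \cite{KW4} uses the classification of admissible weights
\cite{KW2}, the description of the sheets of $\sll_n$ and the closure order on
nilpotent orbits. Elashvili, Kac and Vinberg \cite{EKV} extended the
classification to all types. Their last step for $\sll_n$ takes a few lines,
but it depends on a theorem of Serre on automorphisms of finite order, on the
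closure order, and on a reformulation of the definition. This reformulation is
Theorem~2.6 of \cite{KW4}, which is derived there from the analysis of
characters under a positivity hypothesis. Arakawa showed that in type $A$ the
non-zero characters attached to an exceptional pair belong to irreducible
modules \cite{A1}. The corresponding simple $W$-algebras are now known to be
$C_2$-cofinite \cite{A2} and rational \cite{AE}, \cite{M}.

In this paper we work from the original definition, and compare the zeros and
poles of a character for one pair of Jordan blocks at a time. An admissible
weight of level (\ref{eq:level}) colours a Jordan basis of $f$ in $u$ colours,
and every colouring occurs. If a colour is repeated within a block, the
character is zero. Otherwise, let $A_i$ be the set of colours of the $i$th
block. Up to a factor which is holomorphic and non-zero at $z=0$, the top
coefficient is
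\begin{equation}\label{eq:key}
 \prod_{i<j}(z_i-z_j)^{\,|A_i\cap A_j|-\min(|A_i|,|A_j|)} .
\end{equation}
No exponent is positive, so the limit exists iff the sets $A_i$ are nested.
The sizes of the $A_i$ force them to be nested iff at most one size is less
than $u$, and this is the theorem.

Thus we need no geometry of adjoint orbits, no dimensions of centralizers, no
classification of admissible weights and no positivity. Besides the
construction of the reduction and textbook facts, we quote only the character
formula for admissible $\hat\fg$-modules \cite{KW1}. The formula for the reduced
characters, which is due to \cite{FKW}, \cite{KRW}, \cite{KW3}, \cite{KW4}, is
proved again in Section~\ref{sec:2}. There a finite filtration of
Hochschild--Serre type and Hilbert's syzygy argument replace the infinite
spectral sequence and the passage to the limit of \cite{KW4}.

Two ideas are taken from \cite{KW4}: a reflection makes the numerator vanish,
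and Weyl's formula factors its top coefficient. A Young diagram filled with
eigenvalues also appears there, in the discussion of sheets. The nesting
condition is analogous to the criterion of Brundan and Kleshchev \cite{BK}, in
terms of column-strict tableaux, for an irreducible highest weight module over
a finite $W$-algebra to be finite-dimensional.

\section{Admissible modules over $\hat{\sll}_n$.}\label{sec:1}

\subsection{Admissible weights and colourings.}
Let $\fg=\sll_n$, $n\ge2$, with the trace form $(\,.\,|\,.\,)$, the diagonal
Cartan subalgebra $\fh$ and the set of roots
$\Delta=\{\ep_a-\ep_b\mid a\ne b\}$. Let
$\hat\fg=\fg[t,t^{-1}]\oplus\CC K\oplus\CC D$ be the affine Lie algebra
\cite{K}. We identify $\hat\fh=\fh+\CC K+\CC D$ with its dual by the invariant
form, for which $(K|D)=1$. The set of roots $\hat\Delta$ consists of the
imaginary roots $jK$, $j\neq0$, and the real roots $\beta=\ep_a-\ep_b+jK$, with
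root vectors $e_\beta=E_{ab}t^j$. A root is positive if $j>0$, or if $j=0$ and
$a<b$. The simple roots are $\alpha_0=\ep_n-\ep_1+K$ and
$\alpha_a=\ep_a-\ep_{a+1}$, and the Weyl vector is $\hat\rho=nD+\rho$.

For a weight $\Lambda\in\hat\fh$ of level $k=(\Lambda|K)$ we put
\[
 \mu=\Lambda+\hat\rho,\qquad
 \hat\Delta_\Lambda=\{\beta\in\hat\Delta\mid(\mu|\beta)\in\ZZ\},\qquad
 \Delta_\Lambda=\hat\Delta_\Lambda\cap\Delta .
\]

\begin{definition}[\cite{KW1}, \cite{KW2}]
The weight $\Lambda$ is \emph{admissible} if $(\mu|\beta)>0$ for all positive
$\beta\in\hat\Delta_\Lambda$, and $\QQ\hat\Delta_\Lambda=\QQ\hat\Delta$. It is
\emph{principal admissible} if, in addition, the root systems
$\hat\Delta_\Lambda$ and $\hat\Delta$ are isomorphic.
\end{definition}

\begin{lemma}\label{lem:colour}
{\rm(a)} If $\Lambda$ is admissible, then its level is of the form
{\rm(\ref{eq:level})}, and there is a colouring
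$c:\{1,\dots,n\}\to\{1,\dots,u\}$ such that
\begin{equation}\label{eq:colour}
 \Delta_\Lambda=\{\ep_a-\ep_b\mid a\ne b,\ c(a)=c(b)\}.
\end{equation}

{\rm(b)} For any $k$ of the form {\rm(\ref{eq:level})} and any map
$c:\{1,\dots,n\}\to\{1,\dots,u\}$, some principal admissible weight of level
$k$ satisfies {\rm(\ref{eq:colour})}.
\end{lemma}

\begin{proof}
(a) Since $K\in\QQ\hat\Delta_\Lambda$, the number $(\mu|K)=k+n$ is rational.
Hence a positive multiple of $K$ lies in $\hat\Delta_\Lambda$, and so $k+n=p/u$
with coprime $p,u\in\NN$. The roots $\alpha\in\Delta$ with
$(\mu|\alpha)\in\frac1u\ZZ$ include the projections to $\fh$ of the real roots
of $\hat\Delta_\Lambda$, so they span $\fh$. Therefore the equivalence relation
$(\mu|\ep_a-\ep_b)\in\frac1u\ZZ$ on the indices has only one class. As
$(p,u)=1$, we can write $(\mu|\ep_a-\ep_1)=\frac pu\,c(a)-\pi(a)$ with
$1\le c(a)\le u$ and $c(a),\pi(a)\in\ZZ$. Then
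\begin{equation}\label{eq:mu}
 (\mu\,|\,\ep_a-\ep_b+jK)=\frac pu\,\bigl(c(a)-c(b)+j\bigr)+\pi(b)-\pi(a).
\end{equation}
This is an integer iff $c(a)-c(b)+j=lu$ for some $l\in\ZZ$, in which case it
equals $lp+\pi(b)-\pi(a)$. Taking $j=0$ gives (\ref{eq:colour}). By
admissibility, (\ref{eq:mu}) is never zero for $a\ne b$. So the $n$ integers
$\pi(a)$ are distinct modulo $p$, and $p\ge n$.

(b) List the pairs $(c(a),a)$ in lexicographic order, and let
$\pi(a)\in\{1,\dots,n\}$ be the position of $(c(a),a)$. Choose $\mu$ satisfying
(\ref{eq:mu}). Then (\ref{eq:colour}) holds, and $\hat\Delta_\Lambda$ is the
isomorphic image of $\hat\Delta$ under $\ep_a\mapsto\ep_a-c(a)K$,
$K\mapsto uK$. It remains to see that $lp+\pi(b)-\pi(a)>0$ for each positive
real root in $\hat\Delta_\Lambda$. We have $l\ge0$, because $j\ge0$ and
$c(a)-c(b)>-u$. If $l\ge1$, the inequality follows from $p\ge n$. If $l=0$,
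then $c(b)=c(a)+j$, and positivity of the root says that $(c(a),a)$ precedes
$(c(b),b)$.
\end{proof}

\subsection{The numerator of an admissible character.}
Let $L(\Lambda)$ be the irreducible $\hat\fg$-module with highest weight
$\Lambda$. Let $\hat W_\Lambda$ and $W_\Lambda$ be the groups generated by the
reflections $r_\beta$ in the real roots of $\hat\Delta_\Lambda$ and
$\Delta_\Lambda$ respectively. We compute with formal power series in
$e^{-\alpha_0},\dots,e^{-\alpha_{n-1}}$. The \emph{top part} of such a series
is obtained by setting $e^{-\alpha_0}=0$.

\begin{theorem}[\cite{KW1}]\label{th:KW}
For an admissible weight $\Lambda$,
\[
 e^{-\Lambda}\ch L(\Lambda)\prod_{\beta>0}(1-e^{-\beta})^{\mult\beta}
 =N_\Lambda,\quad\text{where}\quad
 N_\Lambda=\sum_{w\in\hat W_\Lambda}\det(w)\,e^{w\mu-\mu}.
\]
\end{theorem}

\begin{lemma}\label{lem:top}
The top part of $N_\Lambda$ equals
$g_\Lambda\prod_{\alpha\in\Delta_\Lambda,\,\alpha>0}(1-e^{-\alpha})$, where
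$g_\Lambda$ is a non-zero polynomial with non-negative coefficients.
\end{lemma}

\begin{proof}
Let $w=r_{\beta_1}\cdots r_{\beta_l}$ be a reduced expression in the simple
reflections of $\hat W_\Lambda$. The roots
$\gamma_i=r_{\beta_1}\cdots r_{\beta_{i-1}}\beta_i$ are positive, and
\[
 \mu-w\mu=\sum_i(\mu|\beta_i)\gamma_i,\qquad (\mu|\beta_i)>0,\qquad
 w=r_{\gamma_l}\cdots r_{\gamma_1}.
\]
So if $\mu-w\mu$ does not involve $\alpha_0$, then all $\gamma_i$ lie in
$\Delta_\Lambda$ and $w\in W_\Lambda$. Thus the top part is the sum over
$W_\Lambda$. Now $\mu$ is regular, dominant and integral for the Levi
subalgebra of $\fg$ with root system $\Delta_\Lambda$. Weyl's character formula
for this subalgebra gives the claim, $g_\Lambda$ being the character of a
finite-dimensional irreducible module divided by its highest term.
\end{proof}

\section{Euler--Poincar\'e characters in the Ramond sector.}\label{sec:2}

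\subsection{The complex and the definition of exceptional pairs.}
Let $f$ have Jordan blocks of sizes $m_1,\dots,m_s$, taken in any order. Cut
$\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_s$ of these lengths,
also called blocks. We may assume that $f=\sum E_{a,a+1}$, summed over all $a$
such that $a$ and $a+1$ lie in the same block. The element $x\in\fh$ of an
$\sll_2$-triple, normalized by $[x,f]=-f$, has entries $x_a$ which increase in
steps of $1$ from $-(m_i-1)/2$ to $(m_i-1)/2$ along $I_i$. The centralizer
$\fh^f$ consists of the $z\in\fh$ with a constant entry $z_i$ on each $I_i$.

Put $\ft=\CC D+\fh^f$. We call a root \emph{inner} if it vanishes on $\ft$,
that is, if it equals $\ep_a-\ep_b$ with $a,b$ in the same block. All other
roots are \emph{outer}. The $s$ outer simple roots restrict to a basis of
$\ft^*$.

We recall the Ramond twisted complex of \cite{KRW}, \cite{KW3}, \cite{KW4}.
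Let $S=\{\beta\in\hat\Delta\mid\beta(x)>0\}$ and
$S'=\{\beta\in\hat\Delta\mid\beta(x)=\frac12\}$, and write
$[e_\beta,e_\gamma]=c_{\beta\gamma}e_{\beta+\gamma}$ for $\beta,\gamma\in S$.
Take odd generators $\varphi_\beta,\varphi^\beta$ $(\beta\in S)$ and even
generators $\phi_\beta$ $(\beta\in S')$, whose only non-zero supercommutators
are given by
\[
 [\varphi_\beta,\varphi^\beta]=1,\qquad
 [\phi_\beta,\phi_\gamma]=(f\,|\,[e_\beta,e_\gamma]).
\]
Give $\varphi_\beta,\varphi^\beta,\phi_\beta$ the weights $\beta,-\beta,\beta$
and the charges $1,-1,0$. Let $F$ be the Fock module whose vacuum $\vac$ is
killed by the generators of positive weight. The monomials in the generators of
negative weight form a basis of $F$. On $C=L(\Lambda)\otimes F$ the operator
\[
 d=\sum_{\beta\in S}\bigl(e_\beta+(f|e_\beta)\bigr)\varphi^\beta
  +\sum_{\beta\in S'}\phi_\beta\varphi^\beta
  -\frac12\sum_{\beta,\gamma\in S}
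   c_{\beta\gamma}\,\varphi_{\beta+\gamma}\varphi^\beta\varphi^\gamma
\]
has square zero and lowers the charge by $1$. Let
$H(\Lambda)=\bigoplus_jH_j(\Lambda)$ be its homology.

We grade $C$ by the root lattice, using the monomial basis of $F$ and shifting
the weights of $L(\Lambda)$ by $-\Lambda$. Let $\sch C$ be the resulting
character, with odd charge counted negatively. The differential preserves the
restrictions of the weights to $\ft$, because $(f|e_\beta)=0$ for outer
$\beta$. The \emph{Euler--Poincar\'e character} is
\[
 \ch_{H(\Lambda)}=\sum_{\nu\in\ft^*}\sum_{j\in\ZZ}(-1)^j
 \dim H_j(\Lambda)_\nu\;e^\nu .
\]
It is evaluated at $2\pi\mathrm{i}(-\tau D+z)$, $z\in\fh^f$, so that it becomes
a power series in $q=e^{2\pi\mathrm{i}\tau}$. Let $T_\Lambda(z)$ be the
coefficient of $q^0$. We shall see that all the dimensions are finite and that,
for admissible $\Lambda$, the series $T_\Lambda$ is the expansion of a
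meromorphic function on $\fh^f$, which we denote by the same letter.

\begin{definition}[\cite{KW4}]\label{def:exc}
The character $\ch_{H(\Lambda)}$ is \emph{almost convergent} if $T_\Lambda(z)$
has a finite non-zero limit as $z\to0$. The pair $(k,f)$ is \emph{exceptional}
if, as $\Lambda$ runs over the principal admissible weights of level $k$, each
$\ch_{H(\Lambda)}$ is zero or almost convergent, and at least one is almost
convergent.
\end{definition}

\begin{remark}
In \cite{KW4} the complex is written for a twisted copy $\hat\fg^R$ of
$\hat\fg$, whose positive roots depend on a generic $h_0\in\fh^f$. Number the
blocks so that the entries of $h_0$ decrease. Then the isomorphism
$e_\alpha t^{j-\alpha(x)}\mapsto e_\alpha t^j$ fixes $\fh^f$ and carries the
positive roots and the complex of \cite{KW4} to ours. The trace there is taken
with the zero modes $L_0$ and $J^{\{z\}}_0$. These have the same commutators
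with all generators as our grading operators $-D$ and $z$ \cite[\S2]{KRW}, so
they differ from them by scalars. Hence the two characters differ by an
exponential factor, which does not affect Definition~\ref{def:exc}.
\end{remark}

\subsection{The character formula.}
The $\ft$-weight spaces of $C$ may be infinite-dimensional, so the
Euler--Poincar\'e principle needs a justification. Let $\fn$ be the subalgebra
spanned by the $e_\beta$ with $\beta\in S$ inner. It consists of the strictly
lower triangular block diagonal matrices, and $\chi=(f|\,.\,)$ is a character
of $\fn$.

\begin{lemma}\label{lem:syz}
Let $V$ be a finitely generated $U(\fn)$-module, graded by the root lattice.
Then $P=\ch V\cdot\sch\bigwedge\fn$ is a finite sum of exponentials. The
homology $H_*(\fn,V\otimes\CC_\chi)$ is finite-dimensional, and its Euler
characteristic is the sum of the coefficients of $P$.
\end{lemma}

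\begin{proof}
The algebra $U(\fn)$ is Noetherian, has finite global dimension, and is
connected and positively graded by $\operatorname{ad}x$. Hence $V$ has a finite
graded resolution by free modules $U(\fn)\otimes E_j$ with $\dim E_j<\infty$.
As $\ch U(\fn)\cdot\sch\bigwedge\fn=1$, we get $P=\sum_j(-1)^j\ch E_j$.
Tensoring with $\CC_\chi$ is twisting by an automorphism of $U(\fn)$, so it
gives a free resolution of $V\otimes\CC_\chi$ with the same ranks. Thus
$H_*(\fn,V\otimes\CC_\chi)$ is the homology of a complex with terms $E_j$.
\end{proof}

Let $\cA$ be the ring of power series in the $e^{-\alpha_i}$ with $\alpha_i$
outer, whose coefficients are polynomials in the $e^{-\alpha_i}$ with
$\alpha_i$ inner. Restriction to $\ft$ sets the latter variables equal to $1$,
and is a ring homomorphism on $\cA$.

\begin{proposition}\label{prop:EP}
For admissible $\Lambda$ we have $N_\Lambda\in\cA$ and
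\begin{equation}\label{eq:EP}
 \ch_{H(\Lambda)}=\frac{N_\Lambda|_\ft}{\psi|_\ft},\quad\text{where}\quad
 \psi=\prod_{\beta>0,\ \beta(x)\in\{0,-1/2\}}(1-e^{-\beta})^{\mult\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Write $F=F'\otimes\bigwedge\fn$, where $F'$ is spanned by the monomials in the
generators of outer weight, and $\bigwedge\fn$ by the monomials in the
$\varphi_\beta$ with $\beta$ inner. Then the subcomplex of weight
$\nu\in\ft^*$ is
\[
 C_\nu=V\otimes\textstyle\bigwedge\fn,\qquad V=(L(\Lambda)\otimes F')_\nu .
\]
For inner $\beta\in S$ put
$e'_\beta=\sum_{\gamma\text{ outer}}
c_{\beta\gamma}\varphi_{\beta+\gamma}\varphi^\gamma$. Adding an inner root does
not change the sign of an outer root, so $e'_\beta\vac=0$. The $e'_\beta$
therefore give the action of $\fn$ on $F'$ which is adjoint on the
$\varphi_\gamma$, coadjoint on the $\varphi^\gamma$ and trivial on the
$\phi_\gamma$.

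An element of $\ft^*$ is the restriction of a sum of negative outer roots in
only finitely many ways. Hence the $\ft$-weight spaces of $F'$ are
finite-dimensional, those of $L(\Lambda)$ are finitely generated over $U(\fn)$
by the PBW theorem, and $V$ is a finite sum of tensor products of such spaces.
So $V$ is a finitely generated $U(\fn)$-module, and the filtration of $C_\nu$
by the charge of $F'$ is finite.

No term of $d$ raises the charge of $F'$, since $\fn$ is a subalgebra. The
terms which preserve it add up to
\[
 \sum_{\beta\text{ inner}}
 \bigl(e_\beta+e'_\beta+\chi(e_\beta)\bigr)\varphi^\beta
 -\frac12\sum_{\beta,\gamma\text{ inner}}
 c_{\beta\gamma}\,\varphi_{\beta+\gamma}\varphi^\beta\varphi^\gamma .
\]
Up to sign, this is the standard differential computing
$H_*(\fn,V\otimes\CC_\chi)$. Apply Lemma~\ref{lem:syz} to each charge component
of $V$. By the long exact sequences of the filtration, $H(\Lambda)_\nu$ is
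finite-dimensional, and its Euler characteristic is the sum of the coefficients
of the finite sum $\sch C_\nu$. In other words, $\sch C\in\cA$ and
$\ch_{H(\Lambda)}=(\sch C)|_\ft$.

Finally, counting monomials gives
\[
 \sch F=\prod_{\beta>0,\ \beta(x)\ne0}(1-e^{-\beta})
 \prod_{\beta>0,\ \beta(x)=-1/2}(1-e^{-\beta})^{-1},
\]
so $\sch C=N_\Lambda/\psi$ by Theorem~\ref{th:KW}. An inner root takes a
non-zero integer value at $x$. Hence all roots occurring in $\psi$ are outer,
and $\psi$ is a unit of $\cA$.
\end{proof}

\section{Classification of exceptional pairs.}\label{sec:3}

\subsection{Vanishing and almost convergence.}
Let $\Lambda$ be admissible, let $c$ be a colouring as in
Lemma~\ref{lem:colour}(a), and let $A_i=c(I_i)$. We call the sets $A_i$
\emph{nested} if, of any two of them, one contains the other.

\begin{proposition}\label{prop:nest}
{\rm(a)} If a colour is repeated within a block, then $\ch_{H(\Lambda)}=0$.

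{\rm(b)} Otherwise $\ch_{H(\Lambda)}\ne0$, and it is almost convergent iff the
sets $A_i$ are nested.
\end{proposition}

\begin{proof}
(a) In this case $\Delta_\Lambda$ contains an inner root $\alpha$. The weights
$w\mu$ and $r_\alpha w\mu$ agree on $\ft$, so the terms of $N_\Lambda|_\ft$
cancel in pairs.

(b) Now $|A_i|=m_i$, and $\Delta_\Lambda$ has no inner roots. We take top parts
in (\ref{eq:EP}) and, for $i<j$, count the factors $1-e^{-(\ep_a-\ep_b)}$ with
$a\in I_i$, $b\in I_j$. All of them have the same restriction to $\fh^f$. By
Lemma~\ref{lem:top}, the numerator contains those with $c(a)=c(b)$, and there
are $|A_i\cap A_j|$ such pairs $(a,b)$. The denominator contains those with
$x_b-x_a\in\{0,\frac12\}$. There are $\min(m_i,m_j)$ such pairs: the entries of
$x$ on the two blocks are progressions of step $1$ centred at $0$, so each
index of the shorter block has exactly one partner. Hence
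\begin{equation}\label{eq:T}
 T_\Lambda(z)=g_\Lambda(z)\prod_{i<j}
 \bigl(1-e^{-2\pi\mathrm{i}(z_i-z_j)}\bigr)^{|A_i\cap A_j|-\min(m_i,m_j)},
\end{equation}
where $g_\Lambda$ is entire and $g_\Lambda(0)>0$. In particular
$T_\Lambda\ne0$. Each exponent is at most $0$, and equals $0$ iff one of
$A_i,A_j$ contains the other. So, as $z\to0$, the function $T_\Lambda$ tends to
$g_\Lambda(0)$ if the sets are nested, and to infinity if they are not.
\end{proof}

\subsection{The main theorem.}
Recall that $f_m$ has Jordan blocks $m,\dots,m,r$ with $0\le r<m$.

\begin{theorem}\label{th:main}
Let $f$ be a nilpotent element of $\sll_n$ and let $k\in\CC$. The pair $(k,f)$
is exceptional iff $k=-n+p/u$ is of the form {\rm(\ref{eq:level})} and $f$ is
conjugate to $f_{\min(u,n)}$. In particular:
\begin{enumerate}
\item[\rm(a)] $(-n+p/m,\,f_m)$ is exceptional whenever $1\le m\le n\le p$ and
$(p,m)=1$;
\item[\rm(b)] for $m<n$, no other level forms an exceptional pair with $f_m$;
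\item[\rm(c)] a nilpotent element conjugate to none of the $f_m$ belongs to no
exceptional pair.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:colour}(a) we may assume that $k$ is of the form
(\ref{eq:level}). By Lemma~\ref{lem:colour}(b) and
Proposition~\ref{prop:nest}, the pair $(k,f)$ is then exceptional iff
\begin{enumerate}
\item[(i)] there is a family of subsets $A_1,\dots,A_s$ of $\{1,\dots,u\}$ with
$|A_i|=m_i$, and
\item[(ii)] every such family is nested.
\end{enumerate}
Condition (i) says that $m_i\le u$ for all $i$; assume this. If at most one
$m_i$ is less than $u$, then all the other sets equal $\{1,\dots,u\}$, and (ii)
holds. If $m_i,m_j<u$ for some $i\ne j$, choose $A_i$ containing $1$ but not
$2$, and $A_j$ containing $2$ but not $1$; then (ii) fails. So $(k,f)$ is
exceptional iff all blocks have size $u$, except possibly for one smaller
block. This is the Jordan type of $f_u$ if $u\le n$, and of $f_n$ if $u>n$.
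\end{proof}

Statements (a) and (b) are Theorem~3.1 of \cite{KW4}, and (c) is Theorem~3.2
of \cite{KW4}.

\subsection{Example of $\fg=\sll_4$, $f=f_2$.}
Here $m_1=m_2=2$. For $u=1$ each block repeats a colour, and all the characters
vanish. For $u=2$ a non-zero character has $A_1=A_2=\{1,2\}$, so it is almost
convergent. For $u\ge3$ this colouring still gives an almost convergent
character. But the colouring with $A_1=\{1,2\}$, $A_2=\{1,3\}$ now occurs as
well, and for it (\ref{eq:T}) has a simple pole at $z=0$. Thus $u=2$ is the
only exceptional denominator.

\begin{thebibliography}{KRW}

\bibitem[A1]{A1} T. Arakawa, Representation theory of $W$-algebras, II,
Adv. Stud. Pure Math. 61 (2011), 51--90; arXiv:0802.1564.

\bibitem[A2]{A2} T. Arakawa, Associated varieties of modules over Kac--Moody
algebras and $C_2$-cofiniteness of $W$-algebras, Int. Math. Res. Not. (2015),
no.~22, 11605--11666.

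\bibitem[AE]{AE} T. Arakawa and J. van Ekeren, Rationality and fusion rules of
exceptional $W$-algebras, J. Eur. Math. Soc. 25 (2023), 2763--2813.

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, Representations of shifted
Yangians and finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008), no.~918.

\bibitem[EKV]{EKV} A. G. Elashvili, V. G. Kac and E. B. Vinberg, On exceptional
nilpotents in semisimple Lie algebras, J. Lie Theory 19 (2009), 371--390.

\bibitem[FKW]{FKW} E. Frenkel, V. G. Kac and M. Wakimoto, Characters and fusion
rules for $W$-algebras via quantized Drinfeld--Sokolov reduction, Comm. Math.
Phys. 147 (1992), 295--328.

\bibitem[K]{K} V. G. Kac, Infinite-dimensional Lie algebras, 3rd edition,
Cambridge University Press, 1990.

\bibitem[KRW]{KRW} V. G. Kac, S.-S. Roan and M. Wakimoto, Quantum reduction for
affine superalgebras, Comm. Math. Phys. 241 (2003), 307--342.

\bibitem[KW1]{KW1} V. G. Kac and M. Wakimoto, Modular invariant representations
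of infinite-dimensional Lie algebras and superalgebras, Proc. Natl. Acad. Sci.
USA 85 (1988), 4956--4960.

\bibitem[KW2]{KW2} V. G. Kac and M. Wakimoto, Classification of modular
invariant representations of affine algebras, Adv. Ser. Math. Phys. 7, World
Scientific, 1989, 138--177.

\bibitem[KW3]{KW3} V. G. Kac and M. Wakimoto, Quantum reduction in the twisted
case, Progr. Math. 237, Birkh\"auser, 2005, 89--131.

\bibitem[KW4]{KW4} V. G. Kac and M. Wakimoto, On rationality of $W$-algebras,
Transform. Groups 13 (2008), 671--713; arXiv:0711.2296. (Statements are cited
from the arXiv version, counting its introduction as Section~0.)

\bibitem[M]{M} R. McRae, On rationality for $C_2$-cofinite vertex operator
algebras, arXiv:2108.01898.

\end{thebibliography}

\end{document}
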